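\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Duh}{Duh}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof for the dynamical sine-Gordon model]
{A short proof of global well-posedness for the dynamical sine-Gordon model up to $6\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

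\begin{abstract}
We give a short proof of the theorem of Bringmann and Cao on global existence and
uniform-in-time moment bounds for the massive dynamical sine-Gordon model, with
$\beta^2<6\pi$ and distributional initial data. The distance between the solution and the
heat flow of its initial data is bounded sublinearly in the data, by means of the
comparison principle and a scalar recursion for the error of the first Picard iterate.
The resonant equation, the modified model, and the accompanying estimates of dipoles and
tripoles are not needed.
\end{abstract}

\subjclass[2020]{35R60, 60H17}
\keywords{Global well-posedness, sine-Gordon model, singular SPDEs, comparison principle}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Regularity structures \cite{H14} and paracontrolled calculus \cite{GIP15} solve many
singular stochastic PDEs for a short time. That time shrinks as the initial data grow, so
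control of the solution for all times requires a further argument. This paper is about a
case in which the nonlinearity provides no damping, the massive dynamical sine-Gordon model
\begin{equation}\tag{mSG}\label{eq:mSG}
Lu={:}\sin(\beta u){:}+\zeta,\qquad u(0)=u_0,\qquad L:=\partial_t-\tfrac12\Delta+m^2 .
\end{equation}
Here $m^2>0$ and $\zeta$ is space-time white noise on $\R\times\T^2$. The local theory is
due to Hairer and Shen \cite{HS16} for $\beta^2<16\pi/3$, and to Chandra, Hairer and Shen
\cite{CHS18} for $\beta^2<8\pi$.

We first recall what is meant by the solution. Let $P_t:=e^{t(\Delta/2-m^2)}$, let $G$ be the
kernel of $L^{-1}$, and let $K$ be the usual compactly supported truncation of $G$, so that
$G-K$ is smooth. For $\eps\in(0,1]$, let $\zeta_\eps$ be the convolution of $\zeta$ with a smooth,
compactly supported, spatially even mollifier at parabolic scale $\eps$, and let
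$u_{0,\eps}$ be a mollification of $u_0$. Put $\Phi_\eps:=K*\zeta_\eps$ and
$C_\eps:=\exp(\frac{\beta^2}{2}\E\Phi_\eps(0,0)^2)$, and let $u_\eps$ solve
\begin{equation}\label{eq:regularized}
Lu_\eps=C_\eps\sin(\beta u_\eps)+\zeta_\eps,\qquad u_\eps(0)=u_{0,\eps}.
\end{equation}
Let $u_0\in\Cs^\eta$ with $\eta\in(\frac{\beta^2}{8\pi}-1,0)$. By
\cite[Theorem 1.1]{CHS18},\footnote{The papers \cite{HS16,CHS18} are written for $m=0$, and
do not mollify the initial data. Neither point affects their proofs. We use their results
in the present setting, as is done in \cite{BC26}.} there are a stopping time $\tau>0$ and a
process $u$ such that, for every $T$, we have $u_\eps\to u$ in probability in
$C([0,T],\Cs^\eta)$ on the event $\{\tau>T\}$. If $\tau<\infty$, then
$\|u(t)\|_{\Cs^\eta}\to\infty$ as $t\uparrow\tau$. This process is the solution of \eqref{eq:mSG}.

For $\beta^2<4\pi$, global bounds can be obtained without regularity structures, see
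\cite{GHOZ24}. Chandra, de Lima Feltes and Weber \cite{CFW26} went slightly beyond $4\pi$
through their work on the generalized parabolic Anderson model, for which see also
\cite{SZZ24}. Bringmann and Cao \cite{BC26} reached $6\pi$, and bounded the $p$-th moment of
$\|u(T)\|_{\Cs^\eta}$ by a decaying multiple of $\|u_0\|_{\Cs^\eta}^p$ plus a constant. They solve
an auxiliary nonlinear ``resonant equation'', build a new model from its solution, and
adapt the multiscale moment estimates of \cite{CHS18} to that model.

More recently, Esquivel and Schwarzfischer \cite{ES26} found a short argument, valid in the
whole subcritical regime, which compares the solution with solutions started from
constants. It has since been used in \cite{SS26,BG26}. Their estimate is for bounded data
and the supremum norm. Together with the local theory it gives global existence for
$u_0\in\Cs^\eta$, but it does not give the moment bound of \cite{BC26}. Indeed, the local
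theory only reaches a time $t_0$ which is a negative power of $\|u_0\|_{\Cs^\eta}$. At that
time $\|P_{t_0}u_0\|_\infty$ can be of order $t_0^{\eta/2}\|u_0\|_{\Cs^\eta}$, which is
superlinear in the data. To our knowledge, \cite{BC26} contains the only proof of a bound
with the correct power of $\|u_0\|_{\Cs^\eta}$. We give a much shorter one.

\begin{theorem}[Global well-posedness up to $6\pi$]\label{thm:main}
Let $0<\beta^2<6\pi$, $m^2>0$ and $\eta\in(\frac{\beta^2}{8\pi}-1,0)$, and let
$u_0\in\Cs^\eta(\T^2)$ be deterministic. Then $\tau=\infty$ almost surely. For every $p\ge1$ and
every $\nu$ with $\max(0,\frac{\beta^2}{2\pi}-2)<\nu<1$,
\begin{equation}\label{eq:sublinear}
\E\big[\|u(T)-P_Tu_0\|_{\Cs^\eta}^p\big]^{1/p}
\le C\big(1+e^{-m^2T}\|u_0\|_{\Cs^\eta}\big)^{\nu}\qquad\text{for all }T\ge0 .
\end{equation}
Consequently, for every $\delta>0$,
\begin{align}
\E\big[\|u(T)\|_{\Cs^\eta}^p\big]&\le(1+\delta)\,e^{-m^2pT}\|u_0\|_{\Cs^\eta}^p+C'
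&&\text{for all }T\ge0,\label{eq:all-times}\\
\E\big[\|u(T)\|_{\Cs^\eta}^p\big]&\le e^{-m^2pT/2}\|u_0\|_{\Cs^\eta}^p+C'
&&\text{for all }T\ge\delta.\label{eq:positive-times}
\end{align}
The constants do not depend on $u_0$ or $T$: we have $C=C(\beta,m^2,\eta,p,\nu)$ and
$C'=C'(\beta,m^2,\eta,p,\delta)$.
\end{theorem}

\begin{remark}\label{rem:main}
Three comments on the statement are in order.
\begin{enumerate}
\item In \cite[Theorem 1.1]{BC26}, the bound
$\E\|u(T)\|_{\Cs^\eta}^p\le e^{-cpT}\|u_0\|_{\Cs^\eta}^p+C$ is stated for all $p\ge1$ and all
$T\ge0$. This needs a small correction near $T=0$: we show in Appendix~\ref{app:small} that
it is false whenever $p>8\pi/\beta^2$. The proof in \cite{BC26} ends with an estimate on
$[0,1]$ in which $\|u_0\|_{\Cs^\eta}^p$ carries the factor $e^{(3/4-T)m^2p}$, and then iterates.
The resulting bounds on $\E\|u(T)\|_{\Cs^\eta}^p$ are contained in \eqref{eq:all-times} and
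\eqref{eq:positive-times}. For $p\le8\pi/\beta^2$, we do not decide whether $\delta$ can be removed.
\item The range of $\eta$ contains the one in \cite{BC26}, and the rate $m^2$ in
\eqref{eq:all-times} is that of the linear equation. We have left out $\beta=0$, for which
\eqref{eq:sublinear} is just the Gaussian estimate \eqref{eq:gaussian} below.
\item The hypothesis $\beta^2<6\pi$ serves only to make the choice $\nu<1$ possible.
\end{enumerate}
\end{remark}

Here is the idea of the proof. Let $v$ be the solution minus its Gaussian part, let
$h(t)=P_tu_0$, and let $a$ be slightly less than $\min(\frac12,1-\frac{\beta^2}{8\pi})$. At times
of order one, $h$ varies on the length scale $\ell\approx\|u_0\|_{\Cs^\eta}^{-1}$. We use two facts.
First, over a time $\sigma$ the first Picard iterate has size $\sigma^a$, however fast
$e^{\ii\beta h}$ oscillates. Second, over a time $\ell^2$ the function $h$ is locally almost
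constant, so the ordinary local theory applies, and the error of the first Picard iterate
has size $(\ell^{2})^{2a}$. In unit time we commit $\ell^{-2}$ such errors, for a total of
\[
\ell^{4a-2}\approx\|u_0\|_{\Cs^\eta}^{2-4a}.
\]
This is sublinear when $a>\frac14$, which can be arranged exactly when $\beta^2<6\pi$. A
recursion over dyadic time intervals shows that the errors do add up in this way, as long
as $v-h$ is close to a constant. The comparison principle allows us to replace $v-h$ by a
constant before that condition fails.

Several ingredients come from earlier work. The use of the comparison principle is taken
from \cite{ES26}, except that our barriers start from $h+c$ instead of a constant $c$. The
first fact above rests on moving $e^{\ii\beta h}$ into the test function. This is observed in
\cite[Section 4]{BC26}, where it is also pointed out that it works only for the
first-order object, the monopole. The recursion is a version of Davie's argument for rough
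differential equations \cite{D08}; see \cite{GT10} for sewing in the presence of a semigroup.
What is new is that, in this combination, the monopole is enough. Higher-order objects
appear only inside the local theory of \cite{CHS18}, which is needed to define $u$ in the
first place, and whose model we use unchanged.

Section~\ref{sec:setup} states three propositions and derives Theorem~\ref{thm:main} from
them. The central one, on the barriers, is proved in Section~\ref{sec:barriers}. The other two
are the two facts above, and are deduced from \cite{HS16} and \cite{CHS18} in
Sections~\ref{sec:monopole} and~\ref{sec:remainder}. Appendix~\ref{app:small} is not used in the
proof of the theorem.

\section{Setup and main propositions}\label{sec:setup}

Let $(\Delta_j)_{j\ge0}$ be the Littlewood--Paley blocks on $\T^2$. The space $\Cs^\eta$ is the
closure of the smooth functions under $\|f\|_{\Cs^\eta}:=\sup_j2^{j\eta}\|\Delta_jf\|_\infty$.
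Note that $\|P_tf\|_{\Cs^\eta}\le e^{-m^2t}\|f\|_{\Cs^\eta}$. For a space-time multi-index
$k=(k_0,k_1,k_2)$, we write $|k|=k_0+k_1+k_2$ and $|k|_\s=2k_0+k_1+k_2$.

Given $\nu$ as in Theorem~\ref{thm:main}, we set $a:=(2-\nu)/4$. Then $\frac14<a<\frac12$ and
$a<1-\frac{\beta^2}{8\pi}$. We fix $\kappa>0$ and $\gamma$ such that
\begin{equation}\label{eq:parameters}
\alpha:=2-2a-2\kappa>\frac{\beta^2}{4\pi},\qquad \nu m^2<\gamma<m^2 .
\end{equation}
We write $M:=\|u_0\|_{\Cs^\eta}$, and $I_n:=[n,n+1]$ for integers $n\ge0$. Constants never depend
on $\eps$, $n$, $u_0$ or the realization of the noise. Random variables $X_n\ge1$, which may
depend on $\eps$ and $u_0$, are called \emph{moderate} if $\sup_{n,\eps,u_0}\E X_n^p<\infty$ for
all $p$. Until we pass to the limit, $\eps$ is fixed and is mostly omitted from the notation.

\subsection{Ansatz}
Let $\Duh_{s,t}[F]:=\int_s^tP_{t-r}F(r)\dd r$, and define
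\[
\Psi(t):=\Duh_{0,t}[\zeta_\eps],\qquad \chi:=C_\eps e^{\ii\beta\Psi},\qquad h(t):=P_tu_{0,\eps}.
\]
Since $\eta<0$ and $m^2>0$, the standard estimate for the stochastic heat equation reads
\begin{equation}\label{eq:gaussian}
\sup_{n,\eps}\,\E\sup_{t\in I_n}\|\Psi(t)\|_{\Cs^\eta}^p<\infty\qquad\text{for all }p\ge1 .
\end{equation}
We write $u_\eps=\Psi+v$. Then $v(0)=h(0)$, and $v$ is a solution of
\begin{equation}\label{eq:v}
LV=\im\big(e^{\ii\beta V}\chi\big).
\end{equation}
For fixed $\eps$, the right-hand side is smooth, bounded and globally Lipschitz in $V$. Hence
\eqref{eq:v} has a unique global smooth solution for any smooth real data at any time
$s\ge0$. The difference of two solutions solves a linear heat equation with a bounded
potential, so solutions which are ordered at one time stay ordered. This is the comparison
principle. Our goal is to estimate
\[
N(t):=\|v(t)-h(t)\|_\infty ,
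\]
which is continuous and vanishes at $t=0$. The nonlinear part of the first Picard iterate
for \eqref{eq:v}, with data $f$ at time $s$, is denoted by
\begin{equation}\label{eq:A}
A_{s,t}(f):=\im\Duh_{s,t}\big[e^{\ii\beta P_{\cdot-s}f}\chi\big].
\end{equation}

\subsection{Weighted norms}

\begin{definition}
For $0<t-s\le1$ and a smooth function $\phi$ on $[s,t]\times\T^2$, let
\[
[\phi]_{s,t}:=\max_{1\le|k|\le2}\ \sup_{s<r\le t}(r-s)^{|k|_\s/2}\|\partial^k\phi(r)\|_\infty,
\qquad \|\phi\|_{s,t}:=\sup|\phi|+[\phi]_{s,t}.
\]
\end{definition}

The product and chain rules give, for real $\theta$,
\begin{equation}\label{eq:algebra}
\|\phi\phi'\|_{s,t}\lesssim\|\phi\|_{s,t}\|\phi'\|_{s,t},\qquad
\|e^{\ii\beta\theta}\|_{s,t}\lesssim(1+[\theta]_{s,t})^2 .
\end{equation}
For a function $f$ and a constant $c$, heat kernel bounds and $P_rc=e^{-m^2r}c$ give
\begin{equation}\label{eq:heat}
\|P_{\cdot-s}f\|_{s,t}\lesssim\|f\|_\infty,\qquad [P_{\cdot-s}c]_{s,t}\lesssim|c|\,(t-s).
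\end{equation}
The length scale on which $h$ varies at time $s>0$ is
\begin{equation}\label{eq:ell}
\ell(s):=\frac{(s\wedge1)^{(1-\eta)/2}}{1+e^{-m^2s}M}\in(0,1].
\end{equation}
Indeed, for $1\le|k|\le2$ we have
$\|\partial^kh(r)\|_\infty\lesssim e^{-m^2r}M(r\wedge1)^{(\eta-|k|_\s)/2}\le\ell(r)^{-|k|_\s}$.
Since $\ell$ is nondecreasing, it follows that
\begin{equation}\label{eq:h}
[h]_{s,t}\lesssim1\qquad\text{if }t-s\le\ell(s)^2 .
\end{equation}

\subsection{Main results}
Each of the following propositions holds almost surely, simultaneously for all times and
functions appearing in it. In the first one, it is essential that no norm of $h$ occurs
on the right-hand side.

\begin{proposition}[Monopole estimate]\label{prop:monopole}
There are moderate $X_n$ such that, for all $s<t$ in $I_n$ and all smooth
$\phi\colon[s,t]\times\T^2\to\mathbb{C}$,
\[
\big\|\Duh_{s,t}\big[\phi\,e^{\ii\beta h}\chi\big]\big\|_\infty\le X_n(t-s)^a\|\phi\|_{s,t}.
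\]
\end{proposition}

The second is the usual contraction estimate of the local theory, in which $q$ bounds the
contraction constant.

\begin{proposition}[Remainder estimate]\label{prop:remainder}
There are moderate $X_n$ with the following property. Let $s<t$ be in $I_n$, let $V$ solve
\eqref{eq:v} on $[s,t]$, and suppose that
$q:=X_n(t-s)^a\|e^{\ii\beta P_{\cdot-s}V(s)}\|_{s,t}\le1$. Then
\[
\big\|V(t)-P_{t-s}V(s)-A_{s,t}(V(s))\big\|_\infty\le q^2 .
\]
\end{proposition}

Both statements remain true if $X_n$ is increased, so we use the same $X_n$ in both. For a
constant $C_0\ge1$ and $s>0$, let
\begin{equation}\label{eq:B}
B_n(s):=C_0X_n^{1/a}\,\ell(s)^{-\nu}.
\end{equation}
The third proposition controls solutions started from $h+c$ for a time of order $\ell^\nu$,
which is much longer than the time $\ell^2$ in \eqref{eq:h}.

\begin{proposition}[Barrier estimate]\label{prop:barrier}
The following holds if $C_0$ is large enough. Let $0<s_0<t_0$ be in $I_n$, let $c\in\R$, and
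suppose that $(t_0-s_0)(B_n(s_0)+|c|)\le1$. Then the solution of \eqref{eq:v} with
$V(s_0)=h(s_0)+c$ satisfies
\[
\big\|V(t_0)-h(t_0)-e^{-m^2(t_0-s_0)}c\big\|_\infty\le\big(B_n(s_0)(t_0-s_0)\big)^a .
\]
\end{proposition}

We fix such a $C_0$. Trapping $v$ between two barriers gives an estimate for $N$.

\begin{proposition}[Iteration estimate]\label{prop:iteration}
Let $0<s<t$ be in $I_n$, and let $B:=B_n(s)$. Then
\[
N(t)\le e^{-\gamma(t-s)}N(s)+CB(t-s)+\big(B(t-s)\big)^a .
\]
\end{proposition}

\begin{proof}
Let $s\le r<r'\le t$. We have $h(r)-N(r)\le v(r)\le h(r)+N(r)$ and $B_n(r)\le B$. The comparison
principle and Proposition~\ref{prop:barrier} with $c=\pm N(r)$ therefore give
\begin{equation}\label{eq:one-step}
N(r')\le e^{-m^2(r'-r)}N(r)+\big(B(r'-r)\big)^a\qquad\text{if }r'-r\le\frac1{B+N(r)} .
\end{equation}
Set $r_0:=s$ and $r_{j+1}:=r_j+\sigma_j$, where $\sigma_j:=1/(B+N(r_j))\le1$. As $N$ is bounded on
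$[s,t]$, there is a last index $J$ with $r_J\le t$. Young's inequality yields
\[
(B\sigma_j)^a=\sigma_jB^a\big(B+N(r_j)\big)^{1-a}\le CB\sigma_j+(m^2-\gamma)e^{-m^2}\sigma_jN(r_j),
\]
and $(m^2-\gamma)e^{-m^2}\sigma_j\le e^{-\gamma\sigma_j}-e^{-m^2\sigma_j}$ by the mean value theorem. Thus
\eqref{eq:one-step} implies $N(r_{j+1})\le e^{-\gamma\sigma_j}N(r_j)+CB\sigma_j$ for $j<J$, and so
$N(r_J)\le e^{-\gamma(r_J-s)}N(s)+CB(t-s)$. One more application of \eqref{eq:one-step}, on
$[r_J,t]$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We claim that, for all $n\ge0$ and $t\in I_n$,
\begin{equation}\label{eq:unit}
N(t)\le e^{-\gamma(t-n)}N(n)+CX_n^{1/a}\big(1+e^{-m^2n}M\big)^\nu .
\end{equation}
For $n\ge1$, this is Proposition~\ref{prop:iteration} with $s=n$. For $n=0$, note that
\[
sB_0(s)\le C_0X_0^{1/a}(1+M)^\nu s^{1-\nu(1-\eta)/2}\qquad\text{for }0<s\le1,
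\]
and that the exponent of $s$ is positive because $\nu<1$ and $\eta>-1$. We apply
Proposition~\ref{prop:iteration} on the intervals $[s,2s]$ with $s=2^{-j}t$, $j\ge1$, and sum the
two geometric series. Since $N(s)\to0$ as $s\downarrow0$, this gives \eqref{eq:unit}.

By induction on $n$, \eqref{eq:unit} implies
\begin{equation}\label{eq:pathwise}
\begin{aligned}
\sup_{t\in I_n}N(t)&\lesssim\sum_{j=0}^ne^{-\gamma(n-j)}X_j^{1/a}\big(1+e^{-m^2j}M\big)^\nu\\
&\le\big(1+e^{-m^2n}M\big)^\nu\sum_{j=0}^ne^{-(\gamma-\nu m^2)(n-j)}X_j^{1/a}.
\end{aligned}
\end{equation}
The last sum is bounded in $L^p(\Omega)$, since $\gamma>\nu m^2$ and the $X_j$ are moderate. We
have $u_\eps-h=\Psi+(v-h)$ and $L^\infty\subset\Cs^\eta$, so \eqref{eq:gaussian} gives
\begin{equation}\label{eq:uniform}
\E\Big[\sup_{t\in I_n}\|u_\eps(t)-P_tu_{0,\eps}\|_{\Cs^\eta}^p\Big]^{1/p}
\lesssim\big(1+e^{-m^2n}M\big)^\nu
\end{equation}
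uniformly in $\eps$. By a diagonal argument, there is a sequence $\eps\to0$ along which, almost
surely, $u_\eps\to u$ in $\Cs^\eta$ locally uniformly on $[0,\tau)$. Also $u_{0,\eps}\to u_0$ in
$\Cs^\eta$. By Fatou's lemma, the bound \eqref{eq:uniform} then holds for the supremum of
$\|u(t)-P_tu_0\|_{\Cs^\eta}$ over $t\in I_n\cap[0,\tau)$. In particular, this supremum is almost
surely finite for every $n$. Hence $\tau=\infty$, and \eqref{eq:sublinear} follows.

With $x:=e^{-m^2T}M$, we now have $\E\|u(T)\|_{\Cs^\eta}^p\le(x+C(1+x)^\nu)^p$. Since $\nu<1$, the
right-hand side is at most $(1+\delta)x^p+C'$ for all $x\ge0$, which is \eqref{eq:all-times}.
Using \eqref{eq:all-times} with $e^{m^2p\delta/2}$ in place of $1+\delta$, we obtain
\eqref{eq:positive-times}.
\end{proof}

\section{The barriers}\label{sec:barriers}

The argument in this section is deterministic, and the noise enters only through
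Propositions~\ref{prop:monopole} and~\ref{prop:remainder}.

\begin{proof}[Proof of Proposition \ref{prop:barrier}]
Write $B:=B_n(s_0)$, $\ell:=\ell(s_0)$ and $\bar\sigma:=t_0-s_0$. By assumption, $B\bar\sigma\le1$ and
$|c|\bar\sigma\le1$.

\smallskip
\emph{Step 1: The first Picard iterate.}
Let $\mathcal F$ be the set of smooth real functions on $\T^2$ which are within distance $2$, in
$L^\infty$, of some constant in $[-|c|,|c|]$. This set is convex and is preserved by $P_r$.
Let $s_0\le s<t\le t_0$ and $f,f'\in\mathcal F$. By \eqref{eq:heat} we have
$[P_{\cdot-s}f]_{s,t}\lesssim1$, and so $\|e^{\ii\beta P_{\cdot-s}f}\|_{s,t}\lesssim1$ by
\eqref{eq:algebra}. The same two estimates show that
\[
e^{\ii\beta P_{\cdot-s}f}-e^{\ii\beta P_{\cdot-s}f'}
=\ii\beta\,P_{\cdot-s}(f-f')\int_0^1e^{\ii\beta P_{\cdot-s}(\lambda f+(1-\lambda)f')}\dd\lambda
\]
has $\|\cdot\|_{s,t}$-norm $\lesssim\|f-f'\|_\infty$. Since $P_{r-s}(h(s)+f)=h(r)+P_{r-s}f$,
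Proposition~\ref{prop:monopole} yields
\begin{align}
\|A_{s,t}(h(s)+f)\|_\infty&\le Y(t-s)^a,\label{eq:A-bound}\\
\|A_{s,t}(h(s)+f)-A_{s,t}(h(s)+f')\|_\infty&\le Y(t-s)^a\|f-f'\|_\infty,\label{eq:A-lip}
\end{align}
where $Y:=C_1X_n$ and $C_1$ does not depend on $C_0$. By \eqref{eq:algebra} and \eqref{eq:h}, we
may choose $C_1$ so that also
\begin{equation}\label{eq:slow}
\big\|e^{\ii\beta P_{\cdot-s}(h(s)+f)}\big\|_{s,t}\le C_1\qquad\text{if }t-s\le\ell^2 .
\end{equation}
We require $C_0\ge(4C_1)^{1/a}$, which ensures that
\begin{equation}\label{eq:small}
Y\sigma^a\le\tfrac14(B\sigma)^a\le\tfrac14\qquad\text{for }0\le\sigma\le\bar\sigma .
\end{equation}

\smallskip
\emph{Step 2: The recursion.}
Let $t_*\in(s_0,t_0]$ be maximal such that $\|V(r)-P_{r-s_0}V(s_0)\|_\infty\le2$ for all
$r\in[s_0,t_*]$. For these $r$, we have $V(r)-h(r)\in\mathcal F$. Define
\begin{align*}
R_{s,t}&:=V(t)-P_{t-s}V(s)-A_{s,t}(V(s)),\\
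\omega(\sigma)&:=\sup\big\{\|R_{s,t}\|_\infty:\ s_0\le s<t\le t_*,\ t-s\le\sigma\big\}.
\end{align*}
By \eqref{eq:slow} and \eqref{eq:small}, Proposition~\ref{prop:remainder} applies on short
intervals and gives
\begin{equation}\label{eq:base}
\omega(\sigma)\le Y^2\sigma^{2a}\qquad\text{for }\sigma\le\min(\ell^2,\bar\sigma).
\end{equation}
For $s<r<t$, the definition \eqref{eq:A} shows that
$A_{s,t}(f)=P_{t-r}A_{s,r}(f)+A_{r,t}(P_{r-s}f)$. Therefore
\[
R_{s,t}=P_{t-r}R_{s,r}+R_{r,t}+A_{r,t}\big(V(r)\big)-A_{r,t}\big(P_{r-s}V(s)\big).
\]
The two arguments of $A_{r,t}$ lie in $h(r)+\mathcal F$, and their difference is
$A_{s,r}(V(s))+R_{s,r}$. Taking $r$ to be the midpoint and using \eqref{eq:A-bound} and
\eqref{eq:A-lip}, we obtain
\begin{equation}\label{eq:recursion}
\omega(2\sigma)\le(2+Y\sigma^a)\,\omega(\sigma)+Y^2\sigma^{2a}.
\end{equation}

Suppose that $\ell^2<\sigma\le\bar\sigma$. Put $\sigma_j:=2^{-j}\sigma$ and
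$x_j:=\omega(\sigma_j)/\sigma_j$, and let $J$ be the first index with $\sigma_J\le\ell^2$. Then
\eqref{eq:recursion} and \eqref{eq:base} imply
\[
x_{j-1}\le(1+Y\sigma_j^a)\,x_j+Y^2\sigma_j^{2a-1}\quad(1\le j\le J),\qquad x_J\le Y^2\sigma_J^{2a-1}.
\]
By \eqref{eq:small}, $\prod_{j\ge1}(1+Y\sigma_j^a)\le\exp(\sum_{j\ge1}2^{-ja})\lesssim1$. As $2a<1$
and $\sigma_J>\ell^2/2$, it follows that
\[
x_0\lesssim Y^2\sum_{j=1}^J\sigma_j^{2a-1}\lesssim Y^2\ell^{4a-2}=Y^2\ell^{-\nu}.
\]
Together with \eqref{eq:base}, this shows that, with $C_2$ depending only on $a$,
\begin{equation}\label{eq:omega}
\omega(\sigma)\le Y^2\sigma^{2a}+C_2Y^2\ell^{-\nu}\sigma\qquad\text{for all }\sigma\le\bar\sigma .
\end{equation}

\smallskip
\emph{Step 3: Conclusion.}
We also require $C_0\ge2C_1^2C_2$. Since $X_n^2\le X_n^{1/a}$, this gives $C_2Y^2\ell^{-\nu}\le B/2$.
With $\sigma:=t_*-s_0$, we deduce from \eqref{eq:A-bound}, \eqref{eq:small} and \eqref{eq:omega} that
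\[
\|V(t_*)-P_\sigma V(s_0)\|_\infty\le Y\sigma^a+\omega(\sigma)\le2Y\sigma^a+\tfrac12B\sigma\le(B\sigma)^a\le1 .
\]
By continuity and the maximality of $t_*$, this forces $t_*=t_0$. Since
$P_{\bar\sigma}V(s_0)=h(t_0)+e^{-m^2\bar\sigma}c$, the last display is the desired estimate.
\end{proof}

\section{Stochastic estimate of the monopole}\label{sec:monopole}

The results that we quote concern the stationary noise $\xi:=C_\eps e^{\ii\beta\Phi_\eps}$, so we
begin by relating it to $\chi$. We have $\chi=g\xi$, where
\[
g:=e^{\ii\beta(\Psi-\Phi_\eps)},\qquad
(\Psi-\Phi_\eps)(r)=S(r)-P_r\big(S(0)+\Phi_\eps(0)\big),\qquad S:=(G-K)*\zeta_\eps .
\]
The kernel $G-K$ is smooth and decays exponentially in time, as do its derivatives. Standard
Gaussian estimates thus show that
\[
H_n:=\big(1+\|S\|_{C^2(I_n\times\T^2)}+\|S(0)+\Phi_\eps(0)\|_{\Cs^{-\kappa}}\big)^2
\]
is moderate. By heat kernel bounds and the chain rule,
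$\|\partial^kg(r)\|_\infty\lesssim H_n(r\wedge1)^{-|k|_\s/2-\kappa}$ for $r\in I_n$ and $|k|\le2$. If
$s<r\le t$ are in $I_n$, then $r-s\le r\wedge1$. Hence, for every smooth $\phi$,
\begin{equation}\label{eq:g}
\|\partial^k(g\phi)(r)\|_\infty\lesssim H_n\|\phi\|_{s,t}\,(r-s)^{-|k|_\s/2-\kappa},\qquad|k|\le2 .
\end{equation}

We view functions on $\T^2$ as periodic functions on $\R^2$. For $z=(t,x)$ and
$\lambda\in(0,1]$, let $\varphi_z^\lambda(r,y):=\lambda^{-4}\varphi(\lambda^{-2}(r-t),\lambda^{-1}(y-x))$.

\begin{theorem}[{Hairer--Shen \cite[Theorem 3.2]{HS16}}]\label{thm:HS}
Let $0<\beta^2<8\pi$ and $p\ge1$. Then
$\E|\langle\xi,\varphi_z^\lambda\rangle|^p\lesssim\lambda^{-p\beta^2/4\pi}$, uniformly in $\eps$, $\lambda$, $z$, and
in all test functions $\varphi$ which are supported in the unit ball and satisfy $|\varphi|\le1$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:monopole}]
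Extend $h$ to negative times as a smooth, real, deterministic function. The conditions on the
test function in Theorem~\ref{thm:HS} are preserved when $\varphi_z^\lambda$ is multiplied by
$\cos(\beta h)$ or $\sin(\beta h)$. Hence $e^{\ii\beta h}\xi$ obeys the same moment bounds as $\xi$,
uniformly in $h$. Since $\alpha>\beta^2/4\pi$, Kolmogorov's criterion for random distributions
\cite[Theorem 2.7]{CW17} provides moderate $H_n'$ such that
\begin{equation}\label{eq:holder}
|\langle e^{\ii\beta h}\xi,\varphi_z^\lambda\rangle|\le H_n'\lambda^{-\alpha}\|\varphi\|_{C^2}
\end{equation}
for all $z\in I_n\times\R^2$, all $\lambda\in(0,1]$, and all $\varphi$ supported in the unit ball.

The rest is a Schauder estimate. Fix $x$, and let $\mathsf p$ be the massive heat kernel on
$\R^2$. We have to bound the integral over $(s,t)\times\R^2$ of $e^{\ii\beta h}\xi$ against
\[
F(r,y):=\mathsf p_{t-r}(x-y)\,(g\phi)(r,y).
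\]
Take a parabolic Whitney partition of unity $(\psi_Q)$ of this strip. Thus $\psi_Q$ is supported
in a parabolic ball with center $(r_Q,y_Q)$ and radius $\lambda_Q\in\{2^{-j}\sqrt{t-s}:j\ge0\}$,
on which $\min(r-s,t-r)\sim\lambda_Q^2$, and $|\partial^k\psi_Q|\lesssim\lambda_Q^{-|k|_\s}$. The
centers of the balls of radius $\lambda$ lie in $O(1)$ time slices, and form a grid of mesh
$\sim\lambda$ in each slice.

Let $d_Q:=\sqrt{t-r_Q}\gtrsim\lambda_Q$. By \eqref{eq:g} and the Gaussian bounds on $\mathsf p$ and
its derivatives,
\[
|\partial^k(\psi_QF)|\lesssim H_n\|\phi\|_{s,t}\,\lambda_Q^{-|k|_\s-2\kappa}\,
d_Q^{-2}e^{-|x-y_Q|/d_Q},\qquad|k|\le2 .
\]
Therefore \eqref{eq:holder} gives
\[
|\langle e^{\ii\beta h}\xi,\psi_QF\rangle|\lesssim H_nH_n'\|\phi\|_{s,t}\,
\lambda_Q^{4-\alpha-2\kappa}\,d_Q^{-2}e^{-|x-y_Q|/d_Q}.
\]
The sum of $d_Q^{-2}e^{-|x-y_Q|/d_Q}$ over the balls of radius $\lambda$ is $O(\lambda^{-2})$. Since
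$2-\alpha-2\kappa=2a>0$, the sum over all $Q$ is $\lesssim H_nH_n'\|\phi\|_{s,t}(t-s)^a$. We may thus
take $X_n=CH_nH_n'$.
\end{proof}

\section{Remainder bound}\label{sec:remainder}

We first state the parts of the local theory that we need. Let $\mu:=\alpha+\kappa<2$, and let
$s<t$ be in $I_n$. We write $\D^{\mu,\varrho}$ for the space of modelled distributions on
$(s,t]\times\T^2$ of regularity $\mu$, with singularity exponent $\varrho$ at time $s$
\cite[Definition 6.2]{H14}, and $\|\cdot\|_{\mu,\varrho}$ for its norm. Elements of $\D^{\mu,0}$ are
taken with values in the function-like sector. We denote the reconstruction operator by
$\mathcal R$ and the lift of $\Duh_{s,\cdot}$ by $\mathcal P$, and we identify smooth functions
with their Taylor lifts.

\begin{theorem}[{Chandra--Hairer--Shen \cite{CHS18}}]\label{thm:CHS}
There is a regularity structure with two noise symbols $\Xi_\pm$ of homogeneity $-\alpha$, and
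there are stationary random admissible models $Z_\eps$, which realize $\Xi_+$ as $\xi$ and
$\Xi_-$ as $\bar\xi$, such that the following hold.
\begin{enumerate}
\item[(a)] On each compact set, all moments of the norm of $Z_\eps$ are bounded uniformly in $\eps$.
\item[(b)] Let $\theta$ be a smooth real function on $[s,t]\times\T^2$ with
$L\theta=\zeta_\eps-L\Phi_\eps$. If $W\in\D^{\mu,0}$ is a fixed point of
\[
\mathcal M(W):=\frac1{2\ii}\,\mathcal P\Big(e^{\ii\beta\theta}e^{\ii\beta W}\Xi_+
-e^{-\ii\beta\theta}e^{-\ii\beta W}\Xi_-\Big),
\]
then $w=\mathcal RW$ is the classical solution of $Lw=\im(e^{\ii\beta(\theta+w)}\xi)$ with $w(s)=0$.
\end{enumerate}
\end{theorem}

Part (a) is \cite[Theorem 2.8]{CHS18}, combined with \cite[Theorem 10.7]{H14}. Part (b) is the
identification of the solution of \cite[(2.14)]{CHS18} in the proof of
\cite[Theorem 1.1]{CHS18}. We have only moved the Duhamel integral of the smooth forcing
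$\zeta_\eps-L\Phi_\eps$ from $W$ into $\theta$. The models $Z_\eps$ do not depend on $u_0$.

We also use three deterministic facts from \cite{H14}.
\begin{enumerate}
\item[(i)] On the unit ball of $\D^{\mu,0}$, the maps $W\mapsto e^{\pm\ii\beta W}\in\D^{\mu,0}$ are
bounded and Lipschitz \cite[Proposition 6.13]{H14}.
\item[(ii)] The bilinear maps $(U,U')\mapsto UU'\Xi_\pm$ are bounded from
$\D^{\mu,-2\kappa}\times\D^{\mu,0}$ to $\D^{\mu-\alpha,-\alpha-2\kappa}=\D^{\kappa,2a-2}$
\cite[Proposition 6.12]{H14}.
\item[(iii)] The operator $\mathcal P\colon\D^{\kappa,2a-2}\to\D^{\mu,0}$ has norm at most a constant
times $(t-s)^a$, and $\mathcal R\mathcal P=\Duh_{s,\cdot}\mathcal R$
\cite[Proposition 6.16, Theorem 7.1 and Lemma 7.3]{H14}.
\end{enumerate}
The constants in (i)--(iii) are polynomial in the norm of $Z_\eps$ on $[n-1,n+3]\times\T^2$; see
also \cite[Section 2 and Appendix A]{ES26}, where this dependence is recorded. By (a) and
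stationarity, they are bounded by moderate random variables.

\begin{proof}[Proof of Proposition \ref{prop:remainder}]
Let $\phi:=e^{\ii\beta P_{\cdot-s}V(s)}$ and $\theta:=P_{\cdot-s}V(s)+\Psi-\Phi_\eps$. Then
$L\theta=\zeta_\eps-L\Phi_\eps$ and $e^{\ii\beta\theta}=g\phi$. Since $\mu<2$, Taylor's formula and
\eqref{eq:g} give $\|e^{\pm\ii\beta\theta}\|_{\mu,-2\kappa}\lesssim H_n\|\phi\|_{s,t}$. By (i)--(iii), we can
choose moderate $X_n$ so that, with $q=X_n(t-s)^a\|\phi\|_{s,t}$,
\[
\|\mathcal M(W)\|_{\mu,0}\le\tfrac q2,\qquad
\|\mathcal M(W)-\mathcal M(W')\|_{\mu,0}\le\tfrac q2\|W-W'\|_{\mu,0}
\]
for all $W,W'$ in the closed unit ball of $\D^{\mu,0}$. If $q\le1$, then $\mathcal M$ has a fixed
point $W$ in this ball, and
\[
\|W-\mathcal M(0)\|_{\mu,0}\le\tfrac q2\|W\|_{\mu,0}\le q^2 .
\]
The function $V-P_{\cdot-s}V(s)$ solves the classical problem in (b), so it equals $\mathcal RW$.
Moreover, $\mathcal R\mathcal M(0)(t)=\im\Duh_{s,t}[\phi\chi]=A_{s,t}(V(s))$. On the function-like
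sector, $\mathcal R$ returns the coefficient of $\mathbf 1$, whose supremum is bounded by
$\|\cdot\|_{\mu,0}$. The proposition follows.
\end{proof}

\appendix
\section{The prefactor at small times}\label{app:small}

Here we justify Remark~\ref{rem:main}(1), by showing that the parameter $\delta$ cannot simply be
removed from Theorem~\ref{thm:main}.

\begin{proposition}
In the setting of Theorem~\ref{thm:main}, let $p>8\pi/\beta^2$. Then
$\E\|u(T)\|_{\Cs^\eta}^p-\|u_0\|_{\Cs^\eta}^p$ is not bounded above, as $T$ ranges over $(0,1]$ and
$u_0$ over the constant functions.
\end{proposition}

\begin{proof}
Let $b:=\beta^2/8\pi\in(0,\frac34)$. Choose $\nu$ so that $a$ is close enough to
$\min(\frac12,1-b)$ to ensure $2a>1-b$. Let $u_0\equiv M$, where $M$ is large and
$\sin(\beta M)=1$. Then $\|u_0\|_{\Cs^\eta}=M$ and $h(r)=e^{-m^2r}M$. Let $T:=(c_0/M)^{1/b}$, with
$c_0>0$ to be fixed below, so that $MT=c_0T^{1-b}\to0$ as $M\to\infty$. Write
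\[
u_\eps(T)=\Psi(T)+e^{-m^2T}M+A_{0,T}(M)+R .
\]
By \eqref{eq:algebra} and \eqref{eq:heat}, $\|e^{\ii\beta h}\|_{0,T}\lesssim1$.
Proposition~\ref{prop:remainder} therefore gives $\|R\|_\infty\lesssim X_0^2T^{2a}$, except on an
event $\{CX_0T^a>1\}$ whose probability is $O(T^k)$ for every $k$. In any case,
$\|R\|_\infty\lesssim X_0^{1/a}M\le X_0^{1/a}T^{-1}$ by \eqref{eq:unit} and
Proposition~\ref{prop:monopole}. Hence $\E\|R\|_\infty\lesssim T^{2a}$.

Next, $\E\chi(r,x)=\exp\big(\frac{\beta^2}{2}(\E\Phi_\eps(r,x)^2-\E\Psi(r,x)^2)\big)$ is positive and
independent of $x$. For $r\in(0,1]$, the difference of variances converges as $\eps\to0$ to
\[
\int_r^\infty\|G(r',\cdot)\|_{L^2(\T^2)}^2\dd r'+O(1)=\frac1{4\pi}\log\frac1r+O(1).
\]
Thus $\lim_{\eps\to0}\E\chi(r,x)\gtrsim r^{-b}$. For large $M$, we have $\sin(\beta h(r))\ge\frac12$ on
$[0,T]$. By Fatou's lemma, $\liminf_{\eps\to0}\E A_{0,T}(M)\ge c_1T^{1-b}$, where $c_1>0$ does not
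depend on $c_0$.

Let $\bar u(T)$ be the spatial average of $u(T)$. The field $\Psi$ is centered, and
\eqref{eq:uniform} allows us to pass to the limit in expectations. With $c_0:=c_1/(4m^2)$ and
$M$ large, we find
\[
\E\bar u(T)\ge M-m^2MT+c_1T^{1-b}-CT^{2a}\ge M+\tfrac{c_1}2T^{1-b}.
\]
Finally, $\|u(T)\|_{\Cs^\eta}\ge\|\Delta_0u(T)\|_\infty\ge|\bar u(T)|$, so Jensen's inequality gives
\[
\E\|u(T)\|_{\Cs^\eta}^p-M^p\gtrsim M^{p-1}T^{1-b}\gtrsim M^{p-1/b},
\]
which tends to infinity with $M$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG26}
A.~Blessing Neam\c{t}u and M.~Ghani Varzaneh,
\emph{Random attractors and synchronization for singular SPDEs},
arXiv:2612.07482 (2026).

\bibitem{BC26}
B.~Bringmann and S.~Cao,
\emph{Global well-posedness of the dynamical sine-Gordon model up to $6\pi$},
Ann. Probab. \textbf{54} (2026), 1564--1607.

\bibitem{CFW26}
A.~Chandra, G.~de Lima Feltes and H.~Weber,
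\emph{A priori bounds for the generalised parabolic Anderson model},
Comm. Pure Appl. Math. \textbf{79} (2026), 1315--1394.

\bibitem{CHS18}
A.~Chandra, M.~Hairer and H.~Shen,
\emph{The dynamical sine-Gordon model in the full subcritical regime},
arXiv:1808.02594 (2018).

\bibitem{CW17}
A.~Chandra and H.~Weber,
\emph{Stochastic PDEs, regularity structures, and interacting particle systems},
Ann. Fac. Sci. Toulouse Math. (6) \textbf{26} (2017), 847--909.

\bibitem{D08}
A.~M.~Davie,
\emph{Differential equations driven by rough paths: an approach via discrete approximation},
Appl. Math. Res. Express (2008), Art. ID abm009.

\bibitem{ES26}
S.~Esquivel and F.~Schwarzfischer,
\emph{A priori bounds for the generalized parabolic Anderson model in the full subcritical regime},
arXiv:2608.22911 (2026).

\bibitem{GHOZ24}
M.~Gubinelli, M.~Hairer, T.~Oh and Y.~Zine,
\emph{A simple construction of the sine-Gordon model via stochastic quantization},
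arXiv:2412.16404 (2024).

\bibitem{GIP15}
M.~Gubinelli, P.~Imkeller and N.~Perkowski,
\emph{Paracontrolled distributions and singular PDEs},
Forum Math. Pi \textbf{3} (2015), e6.

\bibitem{GT10}
M.~Gubinelli and S.~Tindel,
\emph{Rough evolution equations},
Ann. Probab. \textbf{38} (2010), 1--75.

\bibitem{H14}
M.~Hairer,
\emph{A theory of regularity structures},
Invent. Math. \textbf{198} (2014), 269--504.

\bibitem{HS16}
M.~Hairer and H.~Shen,
\emph{The dynamical sine-Gordon model},
Comm. Math. Phys. \textbf{341} (2016), 933--989.

\bibitem{SS26}
J.~Sauer and R.~Steele,
\emph{Pathwise global-in-time existence for the generalised KPZ equation in the full subcritical regime},
arXiv:2609.09096 (2026).

\bibitem{SZZ24}
H.~Shen, R.~Zhu and X.~Zhu,
\emph{Global well-posedness for 2D generalized parabolic Anderson model via paracontrolled calculus},
arXiv:2402.19137 (2024).

\end{thebibliography}

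\end{document}
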